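\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\En}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\D}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\newcommand{\Ten}{\mathsf T}

\title{Global weak solutions for hydroelastic waves in the energy space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct weak solutions of the planar hydroelastic wave problem, in which an ideal incompressible fluid of infinite depth moves under a massless inextensible sheet with geometrically exact bending energy. There is no viscosity and no damping. The data need only have finite energy and vorticity in $L^r$ for some $r\in(1,2]$, and the sheet may overhang. The solution exists as long as the sheet satisfies a chord-arc condition, and for all times if it starts as a graph with energy below an explicit threshold. The construction treats two classes of test functions differently: those that move the sheet are truncated, while those tangent to it are all retained. Kinetic energy that concentrates at the sheet then affects only the pressure, and bending energy that concentrates affects only the tension. We also prove compatibility with the classical equations and weak-strong uniqueness.
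\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the long-time existence of waves on an ideal fluid covered by a thin elastic sheet, the standard nonlinear model for waves under floating ice. The fluid slips freely along the sheet, so the two are coupled only in the normal direction. The system is conservative and quasilinear. Its energy bounds the velocity and the curvature in $L^2$, and both enter the equations quadratically. There is no dissipation to supply the missing compactness, and we rely on cancellation instead.

The model is due to Toland and to Plotnikov and Toland \cite{To,PT}; its travelling waves are studied, for instance, in \cite{To,GP}. Well-posedness for short times was proved by Ambrose and Siegel \cite{AS}, by Liu and Ambrose \cite{LA} for a sheet with mass, and by Wan and Yang \cite{WY} at lower regularity, though still above the energy space. The closest global result is that of Alazard, Kukavica and Tuffaha \cite{AKT}, who obtained finite-energy weak solutions for an irrotational flow under a linear plate with positive mass. Global well-posedness for that model is shown in \cite{ASY}. There the surface is a graph by construction, the elastic force is linear, and the inertia of the plate bounds the surface velocity in $L^2$. None of this holds here. To our knowledge, solutions of the geometrically exact problem were not known to exist for general data of finite energy, even for a short time, nor to exist globally under a condition on the energy alone.

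For viscous fluids much more is known; see \cite{KSS} for unrestricted deformations of an elastic curve and \cite{MC,MR} for shells with slip. Our starting point is the work of \v Ce\v s\'ik, Kampschulte and Schwarzacher \cite{CKS} on a viscoelastic body in a Navier--Stokes fluid. They treat slip by separating \emph{coupled} test functions, which are continuous across the interface, from \emph{fluid-only} test functions, which are tangent to it, and they maintain this separation on every level of approximation. We show that the same separation gives access to the inviscid problem.

We now describe the equations. Points of the plane are written $z=(x,y)=x+iy$. The sheet $\Gamma(t)$ is parametrized by arclength, $s\mapsto\gamma(t,s)$, with tangent $\tau=e^{i\theta}$, normal $n=i\tau$ and curvature $\kappa=\partial_s\theta$. The fluid occupies the region $\Omega(t)$ below it. With density and bending rigidity equal to one, and gravity $g>0$, the system reads
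\begin{align}
\partial_tu+u\cdot\nabla u+\nabla(p+gy)&=0,\quad \Div u=0 &&\text{in }\Omega(t),\label{euler}\\
\partial_t\gamma\cdot n&=u\cdot n&&\text{on }\Gamma(t),\label{kin}\\
\partial_s(\Ten\tau-\kappa_s n)+pn&=0&&\text{on }\Gamma(t).\label{rod}
\end{align}
The tension $\Ten$ is the unknown multiplier for inextensibility, just as $p$ is the multiplier for incompressibility. Its value $\sigma\ge0$ at infinity is prescribed. For a smooth solution, the tangential part of \eqref{rod} gives $\Ten=\sigma-\frac12\kappa^2$, and the normal part becomes the familiar condition
\begin{equation}\label{toland}
p=\kappa_{ss}+\tfrac12\kappa^3-\sigma\kappa\quad\text{on }\Gamma(t).
\end{equation}
Writing $\mathbb H=\{y<0\}$, the energy is
\[
\En(\Gamma,u)=\frac12\int_\Omega|u|^2\,dz+E(\Gamma),\qquad
E(\Gamma)=\int_\Gamma\Big(\frac{\kappa^2}2+\sigma(1-\cos\theta)\Big)ds+g\int_{\Omega\triangle\mathbb H}|y|\,dz,
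\]
where $dz$ denotes area measure. Distance from self-contact is measured by the chord-arc constant
\[
\delta(\Gamma)=\inf_{s\ne s'}\frac{|\gamma(s)-\gamma(s')|}{|s-s'|}.
\]
Our result is the following.

\begin{theorem}\label{main}
Let $g>0$, $\sigma\ge0$, and let $(\Gamma_0,u_0)$ be an admissible datum with energy $\En_0$.
\begin{enumerate}
\item[(i)] Problem \eqref{euler}--\eqref{rod} has a weak solution in the sense of Definition \ref{def:weak} on an interval $[0,T_*)$ with $T_*>0$. Either $T_*=\infty$ or $\liminf_{t\to T_*}\delta(\Gamma(t))=0$.
\item[(ii)] If $\cos\theta\ge0$ on $\Gamma_0$ and
\[
\En_0<E_*:=\max\big\{\sqrt2\,g^{1/4},\ (8-4\sqrt2)\sqrt\sigma\big\},
\]
then $T_*=\infty$ and the curves $\Gamma(t)$ are uniformly Lipschitz graphs. The solution satisfies the moment balance \eqref{moment}, a form of \eqref{rod} that involves only $\Gamma$ and $u$.
\item[(iii)] A weak solution satisfies \eqref{euler}, \eqref{kin} and \eqref{toland} on every open time interval on which it is smooth. It coincides with a strong solution having the same datum for as long as both exist.
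\end{enumerate}
\end{theorem}

Irrotational data give irrotational solutions, and the weak formulation contains no Reynolds stress. The tension is a measure, $\Ten=\sigma-\frac12\kappa^2-\lambda$, where $\lambda\ge0$ is bounded by the loss of energy. We prove that $\lambda=0$ for smooth solutions and that $\Ten$ can be eliminated for graphs. We do not prove $\lambda=0$, conservation of energy or uniqueness for rough solutions, and we do not continue solutions past self-contact.

Section \ref{sec:prelim} collects the facts about curves and velocity fields that we need. Section \ref{sec:form} defines weak and strong solutions and compares them. The solution is constructed in Section \ref{sec:scheme}.

\subsection{Assumptions on the data}

An oriented curve $\Gamma=\gamma(\R)$ is \emph{admissible} if $\kappa\in L^2(\R)$, $\delta(\Gamma)>0$ and $E(\Gamma)<\infty$. Here $\Omega$ is the component of $\R^2\setminus\Gamma$ with outer normal $n$. We write $\K(\delta,\Lambda)$ for the admissible curves with $\delta(\Gamma)\ge\delta$ and $E(\Gamma)\le\Lambda$.

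Fix $r\in(1,2]$. A datum $(\Gamma_0,u_0)$ is \emph{admissible} if $\Gamma_0$ is admissible and
\[
u_0\in L^2(\Omega_0;\R^2),\qquad \Div u_0=0,\qquad \omega_0:=\curl u_0\in L^r(\Omega_0).
\]

\subsection{The approximation}

\subsubsection*{Coupled test functions}
The sheet is moved by a combination of $N$ fixed, smooth, divergence-free vector fields on the plane, and the momentum balance is imposed against these fields. They do not depend on the solution, so they need no adjustment in the limit.

\subsubsection*{Fluid-only test functions}
This class is not truncated. The fluid therefore solves the Euler equations exactly and shares only its normal velocity with the sheet. Vorticity is transported and energy is conserved. The resulting system resembles Kirchhoff's equations for a body with finitely many degrees of freedom in an ideal fluid.

\subsubsection*{The limit $N\to\infty$}
As in the concentration-cancellation arguments of \cite{DM,De}, only the trace-free part of $u\otimes u$ matters. The vorticity bound makes this part weakly continuous up to the moving boundary. The terms that are quadratic in $\kappa$ are all multiplied by the rate of stretching of the test function, so they are absorbed by the tension.

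\section{Preliminaries}\label{sec:prelim}

Velocities and vorticities are extended by zero outside the fluid; their divergence and curl are always taken inside it. We put $\nabla^\perp=(-\partial_y,\partial_x)$ and let $\D$ be the space of smooth, compactly supported, divergence-free fields on $\R^2$. We fix a sequence $w_1,w_2,\ldots$ in $\D$ such that every element of $\D$ is the $C^2$ limit of a subsequence supported in a common ball.

\subsection{Moving domains}

We write $\Gamma_k\to\Gamma$ if, after shifts of the parameter, $\gamma_k\to\gamma$ in $C^1_{\rm loc}$ and weakly in $H^2_{\rm loc}$, and $\one_{\Omega_k}\to\one_\Omega$ in $L^1_{\rm loc}$. We also use
\[
d(\Omega,\Omega')=\sup\Big\{\int(\one_\Omega-\one_{\Omega'})f\,dz:\ f\in C_c^\infty(\R^2),\ \|\nabla f\|_{L^2}\le1\Big\}.
\]

\begin{lemma}[Admissible curves]\label{lem:curves}
Let $\K=\K(\delta,\Lambda)$ with $\delta>0$.
\begin{enumerate}
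\item[(i)] The height $y(s)$ is bounded in $H^2(\R)$, uniformly on $\K$. The two ends of each curve are graphs of $H^2$ functions over opposite half-lines.
\item[(ii)] Every sequence in $\K$ has a subsequence converging to a curve in $\K$. Each term of $E$ is lower semicontinuous.
\item[(iii)] For every $\eta>0$ there is $d_0>0$ with the following property. If $\Gamma,\tilde\Gamma\in\K$ and $d(\Omega,\tilde\Omega)\le d_0$, then for each $s$ there is $\tilde s$ with
\[
\|\gamma(s+\cdot)-\tilde\gamma(\tilde s+\cdot)\|_{C^1([-1,1])}\le\eta .
\]
Consequently, $\delta(\Gamma)$ and $\inf\cos\theta$ are uniformly continuous on $\K$ with respect to $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $|\theta(s)-\theta(s')|\le(2\Lambda|s-s'|)^{1/2}$. Together with the chord-arc condition, this gives $\rho_0=\rho_0(\delta,\Lambda)$ such that, in each ball $B_{\rho_0}(z)$ with $z\in\Gamma$, the curve is a single graph of small slope over its tangent.

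(i) Put $\rho(z)=\min\{|y|/2,\rho_0\}$. For $z\in\Gamma$, the set $\Omega\triangle\mathbb H$ fills a fixed fraction of $B_{\rho(z)}(z)$. Hence
\[
|y|\rho(z)\le \frac C{\rho(z)}\int_{B_{\rho(z)}(z)\cap(\Omega\triangle\mathbb H)}|y'|\,dz'.
\]
If $z'\in B_{\rho(z)}(z)$, then $\rho(z)$ and $\rho(z')$ are comparable, and for fixed $z'$ such points $z\in\Gamma$ occupy length at most $C\rho(z')$. By Fubini's theorem, $\int_\Gamma|y|\rho\,ds\le C$. Since $y$ is $1$-Lipschitz, it is bounded in $L^\infty\cap L^2$. As $y''=\kappa\cos\theta$, it is bounded in $H^2$. In particular $\sin\theta\to0$ at both ends, which are therefore $H^2$ graphs. They point in opposite directions by the chord-arc condition.

(ii) Place $\gamma_k(0)$ on the line $x=0$. By (i) these points are bounded. The claim follows from the Arzel\`a--Ascoli theorem, the local graph representation, Fatou's lemma and weak lower semicontinuity of $\|\kappa\|_{L^2}$.

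(iii) Otherwise there are $\Gamma_k,\tilde\Gamma_k,s_k$ violating the claim with $d(\Omega_k,\tilde\Omega_k)\to0$. Translate both curves by $-\gamma_k(s_k)$. Along a subsequence, the translates of $\Gamma_k$ converge in $C^1_{\rm loc}$ to a chord-arc curve through the origin. The two sequences of domains have the same limit in distributions. So the translates of $\tilde\Gamma_k$ converge to the same oriented curve, a contradiction.

The continuity of $\inf\cos\theta$ is immediate, and so is that of the chord-arc quotients with $|s_1-s_2|\le1$. For such pairs the chord-arc condition also gives $\tilde s_1-\tilde s_2=s_1-s_2+O(\eta/\delta)$. Adding up steps of length at most one, we get $|\tilde s_1-\tilde s_2|\ge(1-C\eta)|s_1-s_2|$ for $|s_1-s_2|\ge1$. Thus $\delta(\Gamma)\ge\delta(\tilde\Gamma)-C\eta$, and the roles of the curves can be exchanged.
\end{proof}

\begin{lemma}[Energy threshold]\label{lem:graph}
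Let $\Gamma$ be admissible with $\cos\theta\ge0$ and $E(\Gamma)\le\Lambda<E_*$. Then $\cos\theta\ge c$ and $\delta(\Gamma)\ge c$ for some $c=c(\Lambda,g,\sigma)>0$.
\end{lemma}

\begin{proof}
Take $|\theta|\le\pi/2$, so that $\theta\to0$ at both ends. The gravitational energy equals $\frac g2\int y^2\cos\theta\,ds$. Therefore
\[
\int\sin^2\theta\,ds=-\int y\kappa\cos\theta\,ds\le\frac\Lambda{\sqrt g},\qquad
2(1-\cos\theta(s))\le\int|\kappa\sin\theta|\,ds\le\sqrt2\,\Lambda g^{-1/4}.
\]
Moreover, $\frac12\kappa^2+\sigma(1-\cos\theta)\ge2\sqrt\sigma\,|\kappa\sin(\theta/2)|$, which gives $8\sqrt\sigma\,(1-\cos(\theta(s)/2))\le\Lambda$. One of the two bounds keeps $|\theta|$ away from $\pi/2$. Finally, $\delta(\Gamma)\ge\inf\cos\theta$.
\end{proof}

For a vector field $\xi$, let $e(\xi)=\tau\cdot\partial_s\xi$ be its rate of stretching along $\Gamma$. Under the flow of $\xi\in\D$, the length element changes at the rate $e(\xi)$ and the angle at the rate $n\cdot\partial_s\xi$. So the first variation of $E$ is
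\begin{align}
DE(\Gamma)\langle\xi\rangle
&=\int_\Gamma\kappa\,\partial_s(n\cdot\partial_s\xi)+\big(\sigma-\tfrac12\kappa^2\big)e(\xi)+gy\,\xi\cdot n\,ds\label{DE1}\\
&=\int_\Gamma\kappa\,n\cdot\nabla^2\xi(\tau,\tau)+\big(\sigma-\tfrac52\kappa^2\big)e(\xi)+gy\,\xi\cdot n\,ds.\label{DE2}
\end{align}
The second line uses $n\cdot\partial_n\xi=-e(\xi)$. For a smooth curve, integration by parts gives
\begin{equation}\label{DE3}
DE(\Gamma)\langle\xi\rangle=\int_\Gamma(G+gy)\,\xi\cdot n\,ds,\qquad G:=\kappa_{ss}+\tfrac12\kappa^3-\sigma\kappa .
\end{equation}

\subsection{Velocity fields on a moving domain}

Let $\dot H^1_0(\Omega)$ be the completion of $C_c^\infty(\Omega)$ in the norm $\|\nabla\cdot\|_{L^2}$, and let $\dot H^{-1}(\Omega)$ be its dual. Since $\Omega$ lies in a half-plane, Hardy's inequality gives $\varphi/(1+|z|)\in L^2$ for $\varphi\in\dot H^1_0(\Omega)$.

Given a divergence-free $w\in L^2(\R^2)$ and $\omega\in\dot H^{-1}(\Omega)$, let $U(\Omega,w,\omega)$ be the unique field of the form $w+\nabla^\perp\varphi$, $\varphi\in\dot H^1_0(\Omega)$, whose curl in $\Omega$ is $\omega$. It has the same normal component as $w$ on $\Gamma$, and it is a bounded linear function of $(w,\omega)$.

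We call an admissible curve \emph{elementary} if it is smooth and agrees with the $x$-axis outside a compact set.

\begin{lemma}[Approximation of the data]\label{lem:data}
\leavevmode
\begin{enumerate}
\item[(i)] If $\Gamma$ is admissible, the restrictions of the $w_i$ are dense in $\{u\in L^2(\Omega):\Div u=0\}$.
\item[(ii)] For an admissible datum there are elementary curves $\Gamma^k\to\Gamma_0$, fields $w^k\in\{w_i\}$ and $\omega^k\in C_c^\infty(\Omega^k)$ such that
\[
\delta(\Gamma^k)\to\delta(\Gamma_0),\quad E(\Gamma^k)\to E(\Gamma_0),\quad \omega^k\to\omega_0\text{ in }L^r,\quad U(\Omega^k,w^k,\omega^k)\to u_0\text{ in }L^2.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Every bi-Lipschitz embedding of $\R$ into the plane extends to a bi-Lipschitz homeomorphism of the plane \cite{Tu}. So $u=\nabla^\perp\psi$, and $\psi$ extends by reflection to a function with $\nabla\psi\in L^2(\R^2)$. Such a gradient is an $L^2$ limit of gradients of test functions.

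(ii) Let $\tilde u_0$ be the extension just constructed. Then $u_0=U(\Omega_0,\tilde u_0,\omega_0)$, and $\tilde u_0$ is approximated in $L^2(\R^2)$ by the $w_i$. Write $\omega_0=\Delta\varphi$ with $\varphi\in\dot H^1_0(\Omega_0)$, and let $b_R=b(\cdot/R)$ be a standard cutoff. By the inequalities of Hardy and H\"older, $b_R\varphi\to\varphi$ in $\dot H^1_0$ and
\[
\|\Delta(b_R\varphi)-b_R\omega_0\|_{L^r}\le CR^{2/r-2}\to0 .
\]
Thus $\omega_0$ is a limit in $L^r\cap\dot H^{-1}$ of functions with bounded support. On bounded sets $L^r$ embeds into $\dot H^{-1}$, so these can be taken in $C_c^\infty(\Omega_0)$.

It remains to change the domain for fixed $w$ and $\omega$. Cutting off the height at the two ends and mollifying gives parametrizations $\gamma^k$ of smooth curves with flat ends such that $\gamma^k-\gamma_0\to0$ in $H^2(\R)$. In particular the energies converge. By the chord-arc condition, $\gamma^k-\gamma_0$ is a function on $\Gamma_0$ whose supremum and Lipschitz constant tend to zero. Extend it to the plane with the same property and add the identity. This yields bi-Lipschitz maps from $\Omega_0$ onto $\Omega^k$ that tend to the identity in $W^{1,\infty}$. Hence $\delta(\Gamma^k)\to\delta(\Gamma_0)$. Pulling back the Dirichlet problem by these maps shows that $U(\Omega^k,w,\omega)\to U(\Omega_0,w,\omega)$ in $L^2$. A diagonal choice finishes the proof.
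\end{proof}

The next lemma replaces strong convergence of the velocity. For holomorphic functions on a fixed smooth domain, the underlying compactness goes back to Friedrichs \cite{Fr}.

\begin{lemma}[Weak continuity of the convective term]\label{lem:conv}
Let $\Gamma_k\to\Gamma$ in $\K(\delta,\Lambda)$. Let $u_k$ be divergence-free in $\Omega_k$, with $\curl u_k$ bounded in $L^r(\Omega_k)$ and $u_k\rightharpoonup u$ in $L^2(\R^2)$. Then
\[
\int_{\Omega_k}u_k\otimes u_k:\nabla\xi\,dz\to\int_\Omega u\otimes u:\nabla\xi\,dz\qquad\text{for all }\xi\in\D .
\]
\end{lemma}

\begin{proof}
Regard vectors as complex numbers and let $F_k$ be the complex conjugate of $u_k$. With $\bar\partial=\frac12(\partial_x+i\partial_y)$, we have
\[
u_k\otimes u_k:\nabla\xi=\operatorname{Re}(F_k^2\,\bar\partial\xi),\qquad \bar\partial F_k=-\tfrac i2\curl u_k\quad\text{in }\Omega_k.
\]
Let $B$ be an open ball containing the support of $\xi$, and let $A_k$ be the convolution of $1/(\pi z)$ with $\one_{\Omega_k\cap B}\bar\partial F_k$. The $A_k$ are bounded in $W^{1,r}(B)$, so a subsequence converges strongly in $L^2(B)$. The functions $H_k=F_k-A_k$ are holomorphic in $\Omega_k\cap B$. They converge weakly in $L^2$, and locally uniformly in $\Omega\cap B$, to a holomorphic function $H$. Products containing a factor $A_k$ pass to the limit. Along a further subsequence,
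\[
\one_{\Omega_k}H_k^2\,dz\overset*\rightharpoonup\one_\Omega H^2\,dz+\mu\quad\text{in }B,
\]
where $\mu$ is a complex measure supported on $\Gamma$. We must show that $\mu=0$.

Near a point of $\Gamma$, rotate the coordinates so that $\Omega_k=\{y<h_k(x)\}$ with $h_k\to h$ in $C^1$. For a smooth $f$ supported in this neighborhood, put $\beta_k=(y-h_k(x))f$. Then
\[
\int_{\Omega_k}H_k^2\,\bar\partial\beta_k\,dz=0 .
\]
Indeed, this holds for the Lipschitz function $\min\{y-h_k+\eta,0\}f$, which has compact support in $\Omega_k$, and we may let $\eta\downarrow0$ because $H_k^2\in L^1$. The same identity holds for $H$ and $\beta=(y-h)f$. Since $\bar\partial\beta_k\to\bar\partial\beta$ uniformly,
\[
0=\int\bar\partial\beta\,d\mu=\frac12\int f\,(i-h')\,d\mu .
\]
The factor $i-h'$ never vanishes and $f$ is arbitrary. Hence $\mu=0$. The limit does not depend on the subsequence, so the whole sequence converges.
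\end{proof}

\section{Strong and weak formulation}\label{sec:form}

\subsection{Weak formulation}

Testing \eqref{euler} and \eqref{rod} with the same field $\xi\in\D$ removes the pressure. Writing the unknown tension as $\Ten=\sigma-\frac12\kappa^2-\lambda$ and comparing with \eqref{DE1}, we arrive at the following definition.

\begin{definition}[Weak solution]\label{def:weak}
A \emph{weak solution} on $[0,T)$ with datum $(\Gamma_0,u_0)$ consists of admissible curves $\Gamma(t)$, divergence-free fields $u(t)\in L^2(\Omega(t))$ and a measurable family of finite measures $\lambda_t\ge0$ on $\Gamma(t)$, with the following properties.
\begin{enumerate}
\item[(a)] The datum is attained at $t=0$, the map $t\mapsto u(t)$ is weakly continuous in $L^2(\R^2)$, and $\delta(\Gamma(t))$ has a positive lower bound on compact time intervals. Moreover, $\|\curl u(t)\|_{L^r(\Omega(t))}\le\|\omega_0\|_{L^r(\Omega_0)}$.
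\item[(b)] For all $f\in C_c^\infty([0,T)\times\R^2)$ and all $t$,
\begin{equation}\label{wkin}
\Big[\int_\Omega f\,dz\Big]_0^t=\int_0^t\!\!\int_\Omega\partial_tf+u\cdot\nabla f\,dz\,dt .
\end{equation}
\item[(c)] For all divergence-free $\xi\in C_c^\infty([0,T)\times\R^2;\R^2)$ and all $t$,
\begin{equation}\label{wmom}
\Big[\int_\Omega u\cdot\xi\,dz\Big]_0^t=\int_0^t\Big(\int_\Omega u\cdot\partial_t\xi+u\otimes u:\nabla\xi\,dz-DE(\Gamma)\langle\xi\rangle+\int e(\xi)\,d\lambda_t\Big)dt .
\end{equation}
\item[(d)] $\En(\Gamma(t),u(t))\le\En_0$ for all $t$, and $\En(\Gamma(t),u(t))+\frac15\lambda_t(\R^2)\le\En_0$ for almost all $t$.
\end{enumerate}
\end{definition}

The finiteness of $\lambda_t$ expresses the condition on $\Ten$ at infinity. By (b) and (d),
\begin{equation}\label{lip}
d(\Omega(t),\Omega(t'))\le\sqrt{2\En_0}\,|t-t'| .
\end{equation}
Lemma \ref{lem:curves} then shows that $\tau$ is continuous on $\{(t,z):z\in\Gamma(t)\}$. Hence the last term of \eqref{wmom} is well defined.

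For graphs we can eliminate the tension without any further regularity. The multiplier for maps into spheres is removed in a similar spirit in \cite{Sh}. Here we use superpositions of fields that rotate the part of the sheet to the right of a given point rigidly about that point.

Suppose that $\Gamma(t)=\{y=h(t,x)\}$ with $|\partial_xh|\le L$. Choose $K\in C^\infty(\R^2\setminus\{0\})$, positively homogeneous of degree two, with $K=\frac12|z|^2$ on the cone $\{|y|\le(L+1)x\}$ and $K=0$ on the opposite cone. Let $b\in C_c^\infty(B_2)$ equal one on $B_1$. For $f\in C_c^\infty((0,T)\times\R)$ put
\[
\Psi(t,z)=\int_\R f(t,x')\,K\big(z-x'-ih(t,x')\big)\,dx',\qquad \xi^R=\nabla^\perp\big(b(z/R)\Psi\big).
\]

\begin{proposition}[Moment balance]\label{prop:moment}
For a weak solution of this form, $\nabla\xi^R$ is bounded and continuous, $\partial_t\xi^R\in L^\infty(0,T;L^2)$, and
\begin{equation}\label{moment}
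\iint\kappa f\,dx\,dt=\lim_{R\to\infty}\int\Big(\int_\Omega u\cdot\partial_t\xi^R+u\otimes u:\nabla\xi^R\,dz-\int_\Gamma\sigma e(\xi^R)+gy\,\xi^R\cdot n\,ds\Big)dt .
\end{equation}
\end{proposition}

\begin{proof}
Define $\Psi_\eta$ and $\xi^R_\eta$ using a mollification $K_\eta$ of $K$ at scale $\eta$. Let $b_1\in C_c^\infty(\R)$ equal one on the range of $h$ for the times in question. Then
\[
\Psi_\eta(t,z)=\int_{\Omega(t)}f(t,x')\,\partial_{y'}\big(b_1(y')K_\eta(z-z')\big)\,dz'.
\]
By \eqref{wkin}, $\xi^R_\eta$ is Lipschitz in time with values in smooth fields. After mollification in time it may therefore be used in \eqref{wmom}. We let $\eta\to0$ using three facts.

First, \eqref{wkin} expresses $\partial_t\xi^R_\eta$ through convolutions of compactly supported $L^2$ functions with derivatives of $K_\eta$ of order at most three. Since $K\in W^{3,1}_{\rm loc}$, Young's inequality gives $\partial_t\xi^R_\eta\to\partial_t\xi^R$ in $L^\infty(0,T;L^2)$.

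Second, $|\nabla^2K_\eta-\nabla^2K|\le C\min\{1,\eta/|z|\}$. Hence $\nabla\xi^R_\eta\to\nabla\xi^R$ uniformly.

Third, for $z,z'\in\Gamma(t)$ the tensor $\nabla^3K_\eta(z-z')$ is $O(1/\eta)$ and vanishes unless $|x-x'|\le C\eta$. So $\nabla^2\xi_\eta^R$ is uniformly bounded on $\Gamma(t)$, and $n\cdot\partial_s\xi_\eta^R$ converges weakly in $H^1(\Gamma(t))$.

Thus \eqref{wmom} holds for $\xi^R$, with $DE$ in the form \eqref{DE1}. On $\Gamma(t)$ we have $\nabla^2\Psi=\vartheta I$, where $\vartheta(t,x)=\int_{-\infty}^xf\,dx'$. On $\Gamma(t)\cap B_R$ this gives $e(\xi^R)=0$ and $n\cdot\partial_s\xi^R=\vartheta$. For large $R$, the terms containing $\kappa$ or $\lambda$ therefore contribute exactly $\int\kappa f\,dx$ there. Outside $B_R$ we have $|\nabla\xi^R|+R|\nabla^2\xi^R|\le C$, so their remaining contribution is at most
\[
C\Big(R^{-1/2}\|\kappa\|_{L^2}+\int_{\Gamma\setminus B_R}\kappa^2\,ds+\lambda_t(\R^2\setminus B_R)\Big).
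\]
Its time integral tends to zero by dominated convergence.
\end{proof}

\begin{remark}
Identity \eqref{moment} retains the full boundary condition. Consider a smooth solution of \eqref{euler}--\eqref{kin} for which $W=p-G$ decays rapidly along $\Gamma$. Then \eqref{moment} says that $\int_s^\infty W(s')(\gamma(s')-\gamma(s))\cdot\tau(s')\,ds'=0$ for all $s$. Differentiating, we find that $\int_s^\infty W\tau\,ds'$ is normal to $\Gamma$, while its derivative is tangential. Its modulus is therefore constant, hence zero, and $W=0$.
\end{remark}

\subsection{Strong formulation}

\begin{theorem}[Compatibility]\label{thm:comp}
Suppose that on an open time interval $I$ a weak solution has a smooth parametrization $\gamma$, and that $u$ is smooth up to the boundary. Then $\lambda=0$ on $I$, and \eqref{euler}, \eqref{kin} and \eqref{toland} hold with a smooth pressure.
\end{theorem}

\begin{proof}
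Equation \eqref{wkin} gives \eqref{kin}. Fields supported inside the fluid give \eqref{euler}, with $p$ determined up to a function of time. By the transport theorem and \eqref{DE3}, equation \eqref{wmom} reduces to
\begin{equation}\label{resid}
\int_I\Big(\int_\Gamma(p-G)\,\xi\cdot n\,ds+\int e(\xi)\,d\lambda_t\Big)dt=0 .
\end{equation}
Let $f\in C_c^\infty(I\times\R)$ be a function of $(t,s)$. Extend it to a thin neighborhood of the sheet and multiply it by the signed distance to the sheet. Up to sign, the perpendicular gradient of the product is a test field equal to $f\tau$ on $\Gamma$. For this field \eqref{resid} reads $\iint\partial_sf\,d\lambda_t\,dt=0$. So $\lambda_t\,dt$ is invariant under translations in $s$. It is finite on bounded time intervals, and therefore zero.

Now take $\xi=\nabla^\perp\psi$ in \eqref{resid}, so that $\xi\cdot n=\partial_s\psi$. It follows that $p-G$ depends only on time, and we subtract this function from $p$.
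\end{proof}

\begin{definition}[Strong solution]
A classical solution $(\bar\Gamma,\bar u,\bar p)$ of \eqref{euler}, \eqref{kin} and \eqref{toland} on $[0,T_1]$ is a \emph{strong solution} if the curves are admissible, the initial curvature lies in $H^k(\R)$ for all $k$, and $\bar u$ and $q=\bar p+gy$ have extensions to the plane with $\Div\bar u=0$ and
\[
\bar u,\ \nabla q\in C^1([0,T_1];H^k(\R^2))\ \text{ for all }k,\qquad \frac q{1+|y|}\in C^1([0,T_1];L^2(\R^2)).
\]
\end{definition}

The curve $\bar\Gamma(t)$ is carried by the flow of $\bar u$. Hence it has a uniform tubular neighborhood, all derivatives of its curvature are bounded, and $\frac d{dt}E(\bar\Gamma)=DE(\bar\Gamma)\langle\bar u\rangle$. By \eqref{DE3}, strong solutions conserve energy. The next proof uses the relative energy method; see \cite{BDS} for the Euler equations and \cite{FH} for free interfaces.

\begin{theorem}[Weak-strong uniqueness]\label{thm:wsu}
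A weak and a strong solution with the same datum agree on their common interval of existence, and $\lambda=0$ there.
\end{theorem}

\begin{proof}
Let $[0,t_0]$ be the maximal interval on which $(\Gamma,u)=(\bar\Gamma,\bar u)$. It is closed by weak continuity. Suppose that both solutions exist beyond $t_0$. By \eqref{lip} and Lemma \ref{lem:curves}, for $t>t_0$ close to $t_0$ the curve $\Gamma(t)$ is a normal graph $\bar\gamma+h\bar n$ over $\bar\Gamma(t)$, with $h$ bounded in $H^2(\R)$ and as small as we wish in $C^1$. Put
\[
v=u-\bar u,\qquad \chi=\one_\Omega-\one_{\bar\Omega},\qquad Z=\En_0-\En(\Gamma,u)\ge0,
\]
and
\[
J=E(\Gamma)-E(\bar\Gamma)-\int\chi q\,dz,\qquad
J'=DE(\Gamma)\langle\bar u\rangle-DE(\bar\Gamma)\langle\bar u\rangle-\int\chi\,(\partial_t+\bar u\cdot\nabla)q\,dz .
\]

\emph{Step 1: Expansion in $h$.} We claim that
\begin{equation}\label{taylor}
J\ge c\|h\|_{H^2}^2-C\|h\|_{H^1}^2,\qquad |J'|\le C\|h\|_{H^2}^2 .
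\end{equation}
The curvature of a normal graph is affine in $h_{ss}$. So $J$ and $J'$ are integrals in $s$ of polynomials of degree two in $h_{ss}$, whose coefficients are smooth in $(s,h,h_s)$ with bounded derivatives. The integrands vanish for $h=0$, and for $J$ the coefficient of $h_{ss}^2$ has a positive lower bound. By Taylor's formula, it suffices to show that the parts linear in $h$ integrate to zero. It is enough to check this for $h\in C_c^\infty$, since the linear parts are then total derivatives of expressions that vanish at infinity with $h$ and $h_s$.

For $J$ this follows from $q=G+gy$ on $\bar\Gamma$. For $J'$, transport a compactly supported perturbation of $\bar\Omega(t)$ by the area-preserving flow of $\bar u$ to a time $t'$. The result is a compactly supported perturbation of $\bar\Omega(t')$, so the first variation of $J$ vanishes for every $t'$. The derivative of $J$ with respect to $t'$ at $t'=t$ is $J'$. Hence the first variation of $J'$ vanishes too.

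\emph{Step 2: The lower-order norm.} Subtracting the equations \eqref{wkin} for the two solutions gives
\begin{equation}\label{chi}
\frac d{dt}\int\chi f\,dz=\int\chi\,(\partial_t+\bar u\cdot\nabla)f\,dz+\int_\Omega v\cdot\nabla f\,dz .
\end{equation}
Choosing $f$ transported by $\bar u$, we obtain $\|\chi(t)\|_{H^{-1}(\R^2)}\le C\int_{t_0}^t\|v\|_{L^2(\Omega)}dt'$. Next, test $\chi(t)$ with $h(s)$ times a fixed cutoff in the normal variable. This gives $\|h\|_{L^2}^2\le C\|\chi\|_{H^{-1}}\|h\|_{H^1}$. By interpolation, for each $\eta>0$,
\begin{equation}\label{low}
\|h\|_{H^1}^2\le\eta\|h\|_{H^2}^2+C_\eta\int_{t_0}^t\|v\|_{L^2(\Omega)}^2\,dt'.
\end{equation}

\emph{Step 3: Relative energy.} Let
\[
\mathcal R=\frac12\int_\Omega|v|^2dz+J+Z
=\En_0-E(\bar\Gamma)-\int_\Omega u\cdot\bar u\,dz+\frac12\int_\Omega|\bar u|^2dz-\int\chi q\,dz .
\]
Then $\mathcal R(t_0)=0$. We use $\xi=\bar u$ in \eqref{wmom}, $f=\frac12|\bar u|^2$ in \eqref{wkin} and $f=q$ in \eqref{chi}. These choices are justified by density. Indeed, if the term with $\sigma$ in \eqref{DE2} is written as $\sigma\int(\tau-(1,0))\cdot\partial_s\xi\,ds$, then $DE$ is continuous on divergence-free fields in $H^4(\R^2)$. Also, the cutoffs $b(\cdot/R)q$ converge to $q$ in the norm $\|\nabla f\|_{L^2}+\|f/(1+|y|)\|_{L^2}$, together with their time derivatives, and this norm controls $\int\chi f\,dz$. We obtain
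\[
\frac{d\mathcal R}{dt}=-\int_\Omega v\cdot(\partial_t\bar u+\bar u\cdot\nabla\bar u+\nabla q)\,dz-\int_\Omega v\otimes v:\nabla\bar u\,dz-\int e(\bar u)\,d\lambda_t+J' .
\]
The bracket is Lipschitz and vanishes in $\bar\Omega$, so its norm in $L^2(\Omega)$ is at most $C\|h\|_{L^2}$. Moreover, $\lambda_t(\R^2)\le5Z$. With $Y=\|v\|_{L^2(\Omega)}^2+\|h\|_{H^2}^2+Z$, we conclude that $\mathcal R(t)\le C\int_{t_0}^tY\,dt'$. By \eqref{taylor} and \eqref{low}, $Y(t)\le C\int_{t_0}^tY\,dt'$. Gronwall's lemma gives $Y=0$ slightly beyond $t_0$, a contradiction. So the solutions agree. Then $Z=0$, and $\lambda=0$ follows.
\end{proof}

\section{Existence scheme}\label{sec:scheme}

\subsection{The approximate problem}

Fix $N\in\mathbb N$ and $\varepsilon>0$. The unknowns are coefficients $a(t)\in\R^N$ and a vorticity $\omega(t)$. They determine
\[
w=\sum_{i=1}^Na_iw_i,\qquad \Omega(t)=\Phi_t(\Omega(0)),\qquad u=U(\Omega(t),w(t),\omega(t)),
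\]
where $\Phi_t$ is the flow of $w$. We impose two equations.

\subsubsection*{Fluid-only equation}
\begin{equation}\label{vort}
\partial_t\omega+u\cdot\nabla\omega=0\quad\text{in }\Omega(t).
\end{equation}
As $\Omega(t)$ is simply connected, this says that $\partial_tu+u\cdot\nabla u$ is orthogonal to all divergence-free test fields tangent to $\Gamma(t)$.

\subsubsection*{Coupled equation}
\begin{equation}\label{gal}
\frac d{dt}\Big(\varepsilon a_i+\int_\Omega u\cdot w_i\,dz\Big)=\int_\Omega u\otimes u:\nabla w_i\,dz-DE(\Gamma)\langle w_i\rangle,\qquad i=1,\dots,N .
\end{equation}
The term $\varepsilon a_i$ is included because the normal traces of the $w_i$ may be linearly dependent.

\begin{proposition}[Approximate solutions]\label{prop:approx}
Let $\Gamma(0)$ be elementary, $\omega(0)\in C_c^\infty(\Omega(0))$ and $a(0)\in\R^N$. Then \eqref{vort}--\eqref{gal} has a solution for all $t\ge0$ that is smooth in space and $C^1$ in time. It satisfies \eqref{wkin}, and it conserves $\|\omega\|_{L^r}$ and $\frac\varepsilon2|a|^2+\En(\Gamma,u)$.
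\end{proposition}

\begin{proof}
The curves stay elementary. An inversion about a point far above the sheet maps $\Omega(t)$ to a smooth bounded domain. So the standard elliptic estimates apply to $U$, and $U$ depends differentiably on the domain. By odd reflection of the stream function across the flat ends, $u=O(|z|^{-2})$ at infinity. The same holds for $\partial_tu$ when the arguments of $U$ are $C^1$ in time.

\emph{Local existence.} Put $U_i=U(\Omega,w_i,0)$. The difference $w_i-U_i$ is orthogonal to curl-free fields in $L^2(\Omega)$. Hence the bracket in \eqref{gal} equals
\begin{equation}\label{mass}
\sum_j\Big(\varepsilon\delta_{ij}+\int_\Omega U_i\cdot U_j\,dz\Big)a_j+\int_\Omega U(\Omega,0,\omega)\cdot w_i\,dz,
\end{equation}
and the matrix is bounded below by $\varepsilon$.

Let $S\subset\Omega(0)$ be a compact neighborhood of the support of $\omega(0)$. Consider the closed convex set of continuous pairs $(a,\omega)$ on $[0,T_1]$ with $|a-a(0)|\le1$, $|\omega|\le\|\omega(0)\|_\infty$ and $\omega(t)$ supported in $S$. For small $T_1$, the set $S$ stays at a positive distance from $\Gamma(t)$, and $u$ is uniformly bounded and log-Lipschitz near $S$. Let $\hat\omega$ be the transport of $\omega(0)$ by the flow of $u$. Let $\hat a$ solve the time-integrated equation \eqref{gal}, with $(\hat a,\hat\omega)$ inserted in \eqref{mass} and with the domain and the right-hand side computed from $(a,\omega)$.

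Flows of log-Lipschitz fields are unique, H\"older continuous and stable under uniform convergence, as in \cite{Yu}. So $(a,\omega)\mapsto(\hat a,\hat\omega)$ is continuous in the uniform norm and has equicontinuous image. We also have $\|\hat\omega(t)-\omega(0)\|_{\dot H^{-1}}\le Ct$. Thus the map preserves the set for small $T_1$, and Schauder's theorem gives a fixed point. The time $T_1$ depends only on bounds for $a(0)$, $\|\omega(0)\|_\infty$ and $\Gamma(0)$, and on the size of the support of $\omega(0)$ and its distance from $\Gamma(0)$.

At the fixed point, $\omega$ is H\"older continuous. Alternating elliptic estimates with \eqref{vort} shows that it is smooth in space and $C^1$ in time. Then \eqref{mass} and \eqref{gal} show that $a$ and $u$ are $C^1$ in time.

\emph{Conservation laws.} The normal velocity of $\Gamma(t)$ is $w\cdot n=u\cdot n$. This gives \eqref{wkin} and, with \eqref{vort}, the conservation of $\|\omega\|_{L^r}$. By \eqref{vort} we can write $\partial_tu+u\cdot\nabla u=-\nabla q$ with $q=O(|z|^{-1})$. The transport theorem turns \eqref{gal} into
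\[
\varepsilon\dot a_i=\int_\Gamma q\,w_i\cdot n\,ds-DE(\Gamma)\langle w_i\rangle .
\]
We also have
\[
\frac d{dt}\frac12\int_\Omega|u|^2dz=-\int_\Gamma q\,w\cdot n\,ds,\qquad \frac d{dt}E(\Gamma)=DE(\Gamma)\langle w\rangle .
\]
Multiplying the first identity by $a_i$, summing, and adding the other two proves conservation of energy.

\emph{Continuation.} The energy bounds $a$. On bounded time intervals, $\Phi_t$ and $\Phi_t^{-1}$ therefore have uniformly bounded derivatives of all orders. The bounds on $\|u\|_{L^2}$ and $\|\omega\|_\infty$ then make $u$ uniformly bounded and log-Lipschitz up to the boundary. So the support of $\omega$ stays bounded. Since $(u-w)\cdot n=0$, the distance $\ell$ of a particle from $\Gamma(t)$ satisfies $|\dot\ell|\le C\ell|\log\ell|$ while it is small. It thus has a positive lower bound on the support of $\omega$. The local construction can be repeated with a uniform time step on any bounded interval.
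\end{proof}

\subsection{Passing to the limit}

\begin{proposition}[Local weak solutions]\label{prop:local}
For $\delta,\Lambda>0$ there is $T_0(\delta,\Lambda)>0$ such that every admissible datum with $\delta(\Gamma_0)\ge\delta$ and $\En_0\le\Lambda$ has a weak solution on $[0,T_0]$, endpoint included.
\end{proposition}

\begin{proof}
Take $\Gamma^k,w^k,\omega^k$ from Lemma \ref{lem:data}. Choose $N_k\to\infty$ with $w^k\in\{w_1,\dots,w_{N_k}\}$, let $a^k(0)$ be the corresponding unit vector, and put $\varepsilon_k=1/k$. Proposition \ref{prop:approx} gives solutions $(\Gamma_k,u_k,a^k)$ with
\begin{equation}\label{enk}
\frac{\varepsilon_k}2|a^k(t)|^2+\En(\Gamma_k(t),u_k(t))=\En_0+o(1),\qquad \|\curl u_k(t)\|_{L^r}=\|\omega_0\|_{L^r}+o(1),
\end{equation}
uniformly in $t$. Subsequences will not be relabelled.

\emph{Step 1: The curves.} By \eqref{wkin} and \eqref{enk}, $d(\Omega_k(t),\Omega_k(t'))\le C(\Lambda)|t-t'|$. The function $\delta(\Gamma_k(t))$ is continuous in $t$, and it starts above $3\delta/4$ for large $k$. Apply Lemma \ref{lem:curves}(iii) in $\K(\delta/2,\Lambda+1)$. It shows that the value $\delta/2$ is not reached before a time $T_0(\delta,\Lambda)>0$.

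By the Arzel\`a--Ascoli theorem, $\int_{\Omega_k(t)}f\,dz$ converges uniformly on $[0,T_0]$ for every $f\in C_c^\infty(\R^2)$. Together with Lemma \ref{lem:curves}(ii), this gives curves $\Gamma(t)\in\K(\delta/2,\Lambda+1)$ such that
\begin{equation}\label{curveconv}
\Gamma_k(t_k)\to\Gamma(t)\quad\text{whenever }t_k\to t .
\end{equation}

\emph{Step 2: The velocities.} For fixed $i$, the right-hand side of \eqref{gal} is bounded by \eqref{enk} and \eqref{DE2}. Also $\varepsilon_ka^k\to0$ uniformly. So we may assume that $\int u_k(t)\cdot w_i\,dz$ converges uniformly in $t$ for every $i$. A weak limit point of $u_k(t)$ vanishes outside $\Omega(t)$ and is divergence-free inside. By Lemma \ref{lem:data}(i), it is determined by its products with the $w_i$. Hence
\[
u_k(t)\rightharpoonup u(t)\quad\text{in }L^2(\R^2)\quad\text{for every }t .
\]
The same argument shows that $u$ is weakly continuous in time. Properties (a) and (b) of Definition \ref{def:weak} follow, as does the first inequality in (d). By Lemma \ref{lem:conv}, the convective term in \eqref{gal} converges for every $t$. Its time integral converges by dominated convergence.

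\emph{Step 3: The tension.} The measures $\kappa_k^2\,ds\,dt$ on $[0,T_0]\times\R^2$ converge weakly-$*$ along a subsequence. By \eqref{curveconv} and lower semicontinuity, the limit has the form $\kappa^2\,ds\,dt+m$, where $m\ge0$ is supported on $\Sigma=\{(t,z):z\in\Gamma(t)\}$. Multiply the energy identity in \eqref{enk} by a continuous function $\phi(t)\ge0$ and integrate. Lower semicontinuity of the other terms gives
\[
\int\phi\,\En(\Gamma,u)\,dt+\frac12\int\phi\,dm\le\En_0\int\phi\,dt .
\]
Thus $m=m_t\,dt$, and $\lambda_t=\frac52m_t$ satisfies (d).

In \eqref{DE2}, the terms without $\kappa^2$ converge for every $t$ by \eqref{curveconv}, and they are uniformly bounded. For the remaining term, extend $e(w_i)$ from $\Sigma$ to a continuous, compactly supported function $\tilde e$ of $(t,z)$. By \eqref{curveconv}, the stretching of $w_i$ along $\Gamma_k(t)$ differs from $\tilde e$ by $o(1)$, uniformly in space and time. Since the masses are bounded uniformly in $t$, we get
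\[
\int_0^tDE(\Gamma_k)\langle w_i\rangle\,dt\to\int_0^t\Big(DE(\Gamma)\langle w_i\rangle-\int e(w_i)\,d\lambda_t\Big)dt .
\]
This proves \eqref{wmom} for $\xi=w_i$. It extends to $\xi\in\D$ by density, and to time-dependent fields by the product rule and approximation with finite sums of products.
\end{proof}

\subsection{Continuation in time}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\Lambda=\En_0+1$. We may take $T_0(\delta,\Lambda)\le1$ nondecreasing in $\delta$. The final state of a solution from Proposition \ref{prop:local} is again an admissible datum, and neither its energy nor the norm of its vorticity has increased. We can therefore apply the proposition successively at the times
\[
t_0=0,\qquad t_{j+1}=t_j+T_0\big(\delta(\Gamma(t_j)),\Lambda\big).
\]
The pieces form a weak solution on $[0,T_*)$, where $T_*=\lim t_j$. If $T_*<\infty$, the steps tend to zero, and so $\delta(\Gamma(t_j))\to0$. This proves (i).

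Under the assumptions of (ii), the function $t\mapsto\inf_s\cos\theta(t,s)$ is continuous by \eqref{lip} and Lemma \ref{lem:curves}(iii). It is nonnegative at $t=0$. By Lemma \ref{lem:graph}, it takes no value in $[0,c)$, where $c=c(\En_0,g,\sigma)>0$. Hence $\cos\theta\ge c$ and $\delta(\Gamma(t))\ge c$ for all $t<T_*$, and $T_*=\infty$ by (i). Proposition \ref{prop:moment} gives the moment balance.

Part (iii) consists of Theorems \ref{thm:comp} and \ref{thm:wsu}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKT} T. Alazard, I. Kukavica and A. Tuffaha, \emph{Global-in-time weak solutions for an inviscid free surface fluid-structure problem without damping}, Ann. PDE 11 (2025).

\bibitem{ASY} T. Alazard, C. Shao and H. Yang, \emph{Global well-posedness of a 2D fluid-structure interaction problem with free surface}, preprint, 2025.

\bibitem{AS} D. M. Ambrose and M. Siegel, \emph{Well-posedness of two-dimensional hydroelastic waves}, Proc. Roy. Soc. Edinburgh Sect. A 147 (2017), 529--570.

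\bibitem{BDS} Y. Brenier, C. De Lellis and L. Sz\'ekelyhidi, Jr., \emph{Weak-strong uniqueness for measure-valued solutions}, Comm. Math. Phys. 305 (2011), 351--361.

\bibitem{CKS} A. \v Ce\v s\'ik, M. Kampschulte and S. Schwarzacher, \emph{Fluid-structure interactions with Navier- and full-slip boundary conditions}, arXiv:2603.12030.

\bibitem{De} J.-M. Delort, \emph{Existence de nappes de tourbillon en dimension deux}, J. Amer. Math. Soc. 4 (1991), 553--586.

\bibitem{DM} R. J. DiPerna and A. Majda, \emph{Reduced Hausdorff dimension and concentration-cancellation for two-dimensional incompressible flow}, J. Amer. Math. Soc. 1 (1988), 59--95.

\bibitem{FH} J. Fischer and S. Hensel, \emph{Weak-strong uniqueness for the Navier--Stokes equation for two fluids with surface tension}, Arch. Ration. Mech. Anal. 236 (2020), 967--1087.

\bibitem{Fr} K. Friedrichs, \emph{On certain inequalities and characteristic value problems for analytic functions and for functions of two variables}, Trans. Amer. Math. Soc. 41 (1937), 321--364.

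\bibitem{GP} P. Guyenne and E. I. P\u ar\u au, \emph{Computations of fully nonlinear hydroelastic solitary waves on deep water}, J. Fluid Mech. 713 (2012), 307--329.

\bibitem{KSS} M. Kampschulte, S. Schwarzacher and G. Sperone, \emph{Unrestricted deformations of thin elastic structures interacting with fluids}, J. Math. Pures Appl. 173 (2023), 96--148.

\bibitem{LA} S. Liu and D. M. Ambrose, \emph{Well-posedness of two-dimensional hydroelastic waves with mass}, J. Differential Equations 262 (2017), 4656--4699.

\bibitem{MR} C. M\^indril\u a and A. Roy, \emph{Existence of weak solutions for incompressible fluid-Koiter shell interactions with Navier slip boundary condition}, arXiv:2602.20016.

\bibitem{MC} B. Muha and S. \v Cani\'c, \emph{Existence of a weak solution to a fluid-elastic structure interaction problem with the Navier slip boundary condition}, J. Differential Equations 260 (2016), 8550--8589.

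\bibitem{PT} P. I. Plotnikov and J. F. Toland, \emph{Modelling nonlinear hydroelastic waves}, Philos. Trans. Roy. Soc. A 369 (2011), 2942--2956.

\bibitem{Sh} J. Shatah, \emph{Weak solutions and development of singularities of the $SU(2)$ $\sigma$-model}, Comm. Pure Appl. Math. 41 (1988), 459--469.

\bibitem{To} J. F. Toland, \emph{Steady periodic hydroelastic waves}, Arch. Ration. Mech. Anal. 189 (2008), 325--362.

\bibitem{Tu} P. Tukia, \emph{Extension of quasisymmetric and Lipschitz embeddings of the real line into the plane}, Ann. Acad. Sci. Fenn. Ser. A I Math. 6 (1981), 89--94.

\bibitem{WY} L. Wan and J. Yang, \emph{Low regularity well-posedness for two-dimensional hydroelastic waves}, preprint, 2025.

\bibitem{Yu} V. I. Yudovich, \emph{Non-stationary flows of an ideal incompressible fluid}, Zh. Vychisl. Mat. Mat. Fiz. 3 (1963), 1032--1066.

\end{thebibliography}

\end{document}
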